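\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\rH}{\mathrm H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\td}{td}

\title{Essential dimension after extensions of degree divisible by $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

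\begin{document}

\begin{abstract}
Let $p$ be a prime and $X$ a Severi--Brauer variety of index $p^m$ over a field of characteristic different from $p$. We prove that for all $0\le j\le m$, the least dimension to which $X$ can be compressed by a correspondence of degree not divisible by $p^{j+1}$ is $p^{m-j}-1$. The case $j=0$ is Karpenko's incompressibility theorem. We deduce an extension of the Karpenko--Merkurjev lower bound on essential dimension to field extensions of arbitrary degree. This answers a question of Shukla for cyclic $p$-groups. It also determines, up to an error of $n(n-1)/2$, how far an extension of degree $2^j$ times an odd number can lower the essential dimension of a generic $\Spin_n$-torsor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $k$ be a field and $G$ a smooth linear algebraic group over $k$, for example a finite group. The \emph{essential dimension} $\ed(\xi)$ of a $G$-torsor $\xi$ over a field $F\supset k$ is the least transcendence degree over $k$ of a subfield of $F$ to which $\xi$ descends; see \cite{BR97,Mer13}. A $G$-torsor is \emph{generic} if it is the generic fiber of a $G$-torsor $U\to B$, where $U$ is a dense open $G$-stable subset of a linear representation. For a finite group, the essential dimension of a generic torsor is the number of parameters needed to write down the general equation with Galois group $G$.

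A problem going back to Kronecker and Klein is to find out how many parameters can be removed by adjoining an accessory irrationality, that is, by passing to a finite extension of $F$. Fix a prime $p\ne\operatorname{char}(k)$, with $p$-adic valuation $v_p$. For every $j\ge 0$, put
\begin{equation}\label{eq:def}
\ed_p^{(j)}(\xi):=\min\{\ed(\xi_L)\ :\ L/F\text{ finite},\ v_p([L:F])\le j\}.
\end{equation}
For $j=0$, this is the essential $p$-dimension. Its value on a generic torsor is known, in particular:
\begin{itemize}
\item for cyclic $p$-groups, by \cite{Flo08} and \cite{KM08};
\item for all finite $p$-groups, by \cite{KM08}, where it is shown to be the least dimension of a faithful representation when $k$ contains a primitive $p$th root of unity;
\item for split spin groups in characteristic zero, with $p=2$, by \cite{BRV10}, \cite{Mer09} and \cite{CM14}, where it grows exponentially with the rank.
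\end{itemize}
These computations rest on the incompressibility of Severi--Brauer varieties and of their products, \cite{Kar00} and \cite[Theorem 2.1]{KM08}. This is a statement about correspondences of degree prime to $p$, and it does not apply when $j\ge1$.

Accessory irrationalities of bounded degree have recently been studied by Farb--Wolfson \cite{FW25} and by Shukla \cite{Shu26}. In \cite[Question 10.1]{Shu26}, Shukla asks whether, for a $p$-group, the best extensions are the fixed fields of subgroups. He identifies $\Z/p^n$, $n\ge3$, as the first open case: when the generic torsor has essential dimension $p^{n-1}$, does it retain essential dimension at least $p^{n-2}$ over every extension of degree $p$? He also points out that an incompressibility theorem for correspondences of degree $p^j$ is missing. \emph{We prove such a theorem, in sharp form, and use it to extend the lower bound of Karpenko and Merkurjev to all $j$.}

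Let $X$ and $Y$ be projective varieties over a field $K$, with $X$ integral. By a \emph{correspondence $X\rightsquigarrow Y$ of degree $\delta$} we mean a zero-cycle of degree $\delta$ on $Y_{K(X)}$.

\begin{thm}\label{thm:main1}
Let $K$ be a field of characteristic different from $p$, $X$ the Severi--Brauer variety of a central simple $K$-algebra of index $p^m$, and $0\le j\le m$. The least dimension of a closed subvariety $Y\subset X$ admitting a correspondence $X\rightsquigarrow Y$ of degree not divisible by $p^{j+1}$ is
\[p^{m-j}-1.\]
\end{thm}

The lower bound extends to products of Severi--Brauer varieties; see Theorem~\ref{thm:product}. It has the following consequence for essential dimension.

\begin{thm}\label{thm:main2}
Let $k$ be a field of characteristic different from $p$, $G$ a smooth linear algebraic group over $k$, and $C=\mu_p^r$ a central subgroup of $G$, with $r\ge1$. Let $m_1,\dots,m_r\ge0$ be integers such that, for each $i$, the number $p^{m_i}$ divides the dimension of every representation of $G$ on which $C$ acts through a character $(a_1,\dots,a_r)\in(\Z/p)^r$ with $a_i=1$. Put $m:=\max_i m_i$. Then, for every generic $G$-torsor $\tau$ and all $j\ge0$,
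\[
\ed_p^{(j)}(\tau)\ \ge\ \sum_{i=1}^r\lceil p^{m_i-j}\rceil-\max(j-m,0)-\dim G.
\]
\end{thm}

For example, let $G$ be a nontrivial finite $p$-group, and assume that $k$ contains a primitive $p$th root of unity. Let $V_1\oplus\dots\oplus V_r$ be a faithful representation of least dimension, with each $V_i$ irreducible. Then
\begin{equation}\label{eq:p-groups}
\ed_p^{(j)}(\tau)\ \ge\ \sum_{i=1}^r\left\lceil\frac{\dim V_i}{p^j}\right\rceil\qquad\text{whenever }p^j\le\max_i\dim V_i.
\end{equation}
For $j=0$, this is the theorem of Karpenko and Merkurjev. For spin groups, the bound of Theorem~\ref{thm:main2} gives the correct main term.

\begin{thm}\label{thm:spin}
Let $k$ be a field of characteristic different from $2$, $n\ge3$, and $\tau$ a generic torsor under the split group $\Spin_n$. Then, for all $j\ge0$,
\[
\Bigl|\,\ed_2^{(j)}(\tau)-2^{\lfloor (n-1)/2\rfloor-j}\,\Bigr|\ \le\ \frac{n(n-1)}2.
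\]
\end{thm}

Thus each factor $2$ in the degree of the extension can halve the exponential term of \cite{BRV10}, and can do no better.

\medskip

All three theorems come from a divisibility property of degrees. Write $\sigma_p(s)$ for the sum of the digits of $s$ in base $p$. We show in Theorem~\ref{thm:degree} that every closed subvariety $Z$ of dimension $s$ of a Severi--Brauer variety of index $p^m$ satisfies
\begin{equation}\label{eq:degree-intro}
v_p(\deg Z)\ \ge\ m-\frac{\sigma_p(s)}{p-1}.
\end{equation}
The exponent of the algebra plays no role. The proof is an induction on $s$, based on the Riemann--Roch formula for the twisted line bundle $\cO(1)$. The control of denominators in this formula goes back to Adams \cite{Ada61}; it has been applied to degree formulas and incompressibility by Zainoulline \cite{Zai10} and Haution \cite{Hau12}. The degree of a correspondence $X\rightsquigarrow Y$ is an integral combination of degrees of cycles on $Y$, and so \eqref{eq:degree-intro} yields the lower bound in Theorem~\ref{thm:main1}. To pass to essential dimension, we follow the method of gerbes of \cite{BRV11} and \cite{KM08}. The additional point is that the extension may now have ramification index divisible by $p$.

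\medskip

In Section~\ref{sect:finite}, we prove \eqref{eq:p-groups} and show that it is an equality for abelian groups (assuming $\sqrt{-1}\in k$ if $p=2$) and for a family of metacyclic groups. In particular, Shukla's question has a positive answer for cyclic groups; see Proposition~\ref{prop:cyclic}. We do not determine $\ed_p^{(j)}$ for all $p$-groups. In Section~\ref{sect:spin}, we prove Theorem~\ref{thm:spin} and relate it to Totaro's computation of the torsion index of $\Spin_n$.

\section{Degrees of cycles on Severi--Brauer varieties}
\label{sect:degree}

Let $K$ be a field of characteristic different from $p$, with algebraic closure $\bar K$. Let $A_1,\dots,A_r$ be central simple $K$-algebras, $X_1,\dots,X_r$ their Severi--Brauer varieties, and
\[X:=X_1\times\dots\times X_r.\]
A bar denotes base change to $\bar K$. Then $\bar X$ is a product of projective spaces. We write $\mathcal L_i$ for the pullback to $\bar X$ of $\cO(1)$ from the $i$th factor, and put $h_i:=c_1(\mathcal L_i)$. For $\bs=(s_1,\dots,s_r)\in\N^r$, with $|\bs|:=\sum s_i$, and $z\in\CH_{|\bs|}(X)$, define
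\[\deg_{\bs}(z):=\deg(h_1^{s_1}\cdots h_r^{s_r}\cap\bar z)\in\Z.\]
Throughout this section and the next, $m_1,\dots,m_r\ge0$ are integers such that, for each $i$,
\begin{equation}\label{eq:hyp}
p^{m_i}\ \text{ divides }\ \ind(A_1^{\otimes a_1}\otimes\dots\otimes A_r^{\otimes a_r})\quad\text{for all }\ba\in\N^r\text{ with }a_i=1.
\end{equation}
When $r=1$, this says that $p^{m_1}$ divides $\ind(A_1)$. Condition \eqref{eq:hyp} is preserved by field extensions of degree prime to $p$. We will use Legendre's formula
\begin{equation}\label{eq:legendre}
v_p(t!)=\frac{t-\sigma_p(t)}{p-1}.
\end{equation}

\begin{thm}\label{thm:degree}
Assume \eqref{eq:hyp}. For all $\bs\in\N^r$, all $z\in\CH_{|\bs|}(X)$, and all $i$, we have
\[v_p(\deg_{\bs}(z))\ \ge\ m_i-\frac{\sigma_p(s_i)}{p-1}.\]
\end{thm}

The proof uses two standard lemmas.

\begin{lemma}\label{lem:chi}
Let $Z$ be a projective $K$-scheme, $f\colon Z\to X$ a morphism, and $\ba\in\N^r$. Then the index of $A:=A_1^{\otimes a_1}\otimes\dots\otimes A_r^{\otimes a_r}$ divides
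\[\chi\bigl(\bar Z,\bar f^*(\mathcal L_1^{a_1}\otimes\dots\otimes\mathcal L_r^{a_r})\bigr).\]
\end{lemma}

\begin{proof}
Put $\mathcal L:=\bigotimes_i\mathcal L_i^{a_i}$. On $X_i$, there is a vector bundle $\mathcal J_i$ with $\bar{\mathcal J}_i\simeq\cO(1)^{\oplus\deg A_i}$, whose endomorphism algebra is $A_i$ or its opposite, depending on conventions; see \cite[\S8.4]{Qui73}. The bundle $\boxtimes_i\mathcal J_i^{\otimes a_i}$ becomes $\mathcal L^{\oplus\deg A}$ over $\bar K$, and its endomorphism algebra is $A$ or $A^{\mathrm{op}}$. The image of a primitive idempotent is a bundle $\mathcal E$ with an action of a central division algebra $D$ of degree $n=\ind(A)$, and $\bar{\mathcal E}\simeq\mathcal L^{\oplus n}$. Each group $\rH^q(Z,f^*\mathcal E)$ is a $D$-module. Hence $n^2$ divides $\chi(Z,f^*\mathcal E)=n\,\chi(\bar Z,\bar f^*\mathcal L)$.
\end{proof}

Put $u(x):=(e^x-1)/x$.

\begin{lemma}\label{lem:denominators}
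Let $\td$ be the Todd class of a vector bundle, viewed as a power series in its Chern classes. Let $y_2,\dots,y_r$ be variables of degree one, and $s_2,\dots,s_r\in\N$. The component of degree $n$ of
\[\td\cdot\prod_{l=2}^ru(y_l)^{s_l}\]
is a polynomial in the Chern classes and the $y_l$, whose coefficients have $p$-adic valuation at least $-n/(p-1)$.
\end{lemma}

\begin{proof}
Call a rational power series in variables of degree one \emph{admissible} if, for every $n$, its coefficients in degree $n$ have valuation at least $-n/(p-1)$. Admissible series form a ring, and the inverse of an admissible series with constant term $1$ is admissible. By \eqref{eq:legendre}, we have $v_p((n+1)!)\le n/(p-1)$, so $u$ is admissible. In terms of Chern roots, $\td=\prod u(-x_\nu)^{-1}$. Thus the product in the statement is an admissible series in the $x_\nu$ and the $y_l$. We conclude by the fundamental theorem on symmetric polynomials over $\Z$.
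\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We may take $i=1$. We argue by induction on $s_1$, for all fields $K$ and all $s_2,\dots,s_r$ simultaneously. By linearity, we may assume that $z$ is the class of an integral closed subvariety $Z_0\subset X$.

Since $p\ne\operatorname{char}(K)$, Gabber's theorem \cite[Theorem 2.1]{IT14} gives a finite extension $K'/K$ of degree prime to $p$, an integral smooth projective $K'$-variety $Z$, and a surjective generically finite $K$-morphism $Z\to Z_0$ of degree $\delta$ prime to $p$. If $f\colon Z\to X_{K'}$ is the induced morphism, then
\[\delta\cdot\deg_{\bs}[Z_0]=[K':K]\cdot\deg_{\bs}(f_*[Z]).\]
We may therefore replace $K$ by $K'$ and assume that $z=f_*[Z]$, where $Z$ is smooth and projective of dimension $|\bs|$. We keep the notation $\mathcal L_l$ and $h_l$ for the pullbacks to $\bar Z$.

Consider the integer
\[N:=\chi\Bigl(\bar Z,\ [\mathcal L_1]\cdot\prod_{l=2}^r([\mathcal L_l]-1)^{s_l}\Bigr).\]
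It is an integral combination of Euler characteristics as in Lemma~\ref{lem:chi}, all with $a_1=1$. By \eqref{eq:hyp},
\begin{equation}\label{eq:N}
v_p(N)\ge m_1.
\end{equation}
Let $\Theta_n$ be the component of degree $n$ of $\td(T_{\bar Z})\prod_{l\ge2}u(h_l)^{s_l}$. Since $e^{h_l}-1=h_lu(h_l)$, the Hirzebruch--Riemann--Roch formula \cite[Corollary 15.2.1]{Ful98} reads
\begin{equation}\label{eq:HRR}
N=\frac{\deg_{\bs}(z)}{s_1!}+\sum_{t=0}^{s_1-1}\frac1{t!}\int_{\bar Z}h_1^t\,h_2^{s_2}\cdots h_r^{s_r}\,\Theta_{s_1-t}.
\end{equation}

Fix $t<s_1$. By Lemma~\ref{lem:denominators}, the corresponding integral is a linear combination, with coefficients of valuation at least $-(s_1-t)/(p-1)$, of numbers
\[\int_{\bar Z}h_1^th_2^{t_2}\cdots h_r^{t_r}\,c=\deg_{\bt}\bigl(f_*(c\cap[Z])\bigr),\qquad\bt=(t,t_2,\dots,t_r),\]
where $c$ is a monomial in the Chern classes of $T_Z$. The class $f_*(c\cap[Z])$ is defined over $K$. By induction, each of these numbers has valuation at least $m_1-\sigma_p(t)/(p-1)$. Using \eqref{eq:legendre}, we find that the term of index $t$ in \eqref{eq:HRR} has valuation at least
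\[
m_1-\frac{\sigma_p(t)}{p-1}-\frac{s_1-t}{p-1}-\frac{t-\sigma_p(t)}{p-1}=m_1-\frac{s_1}{p-1}.
\]
By \eqref{eq:N}, the same bound holds for $N$. Hence it holds for $\deg_{\bs}(z)/s_1!$; this includes the initial case $s_1=0$, in which the sum in \eqref{eq:HRR} is empty. Therefore
\[v_p(\deg_{\bs}(z))\ge m_1-\frac{s_1}{p-1}+v_p(s_1!)=m_1-\frac{\sigma_p(s_1)}{p-1}.\qedhere\]
\end{proof}

\begin{rmk}\label{rmk:conics}
The digit sum cannot be avoided. Let $p=2$, let $A$ be a division algebra which is a tensor product of $m$ quaternion algebras, and let $s\le m$. Split $m-s$ of the factors by an extension of degree $2^{m-s}$. Over this extension, the product of the conics of the other $s$ factors embeds into the Severi--Brauer variety of $A$ as a Segre variety of degree $s!$. Its pushforward is a cycle of dimension $s$ over $K$, of degree $2^{m-s}s!$. This number has valuation exactly $m-\sigma_2(s)$.
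\end{rmk}

\section{Proof of Theorem \ref{thm:main1}}
\label{sect:proof1}

We keep the notation of Section~\ref{sect:degree}, and prove the lower bound for products.

\begin{thm}\label{thm:product}
Assume \eqref{eq:hyp}. Let $j\ge0$, and let $Y\subset X$ be a closed subvariety admitting a correspondence $X\rightsquigarrow Y$ of degree $\delta$, with $v_p(\delta)\le j$. Then
\[\dim Y\ \ge\ \sum_{i=1}^r\bigl(\lceil p^{m_i-j}\rceil-1\bigr).\]
\end{thm}

\begin{proof}
Put $d_i:=\dim X_i$ and $\bd:=(d_1,\dots,d_r)$, and let $\pi_1,\pi_2$ be the projections of $X\times Y$. The closure of the given zero-cycle is a cycle $\alpha$ of dimension $|\bd|$ on $X\times Y$, with $\pi_{1*}\alpha=\delta[X]$. Thus
\[\delta=\deg\Bigl(\prod_i(\pi_1^*h_i)^{d_i}\cap\bar\alpha\Bigr).\]
The line bundle $\cO(1)\boxtimes\cO(-1)$ on $\bar X_i\times\bar X_i$ descends to $K$: it is the sheaf of $A_i$-linear homomorphisms between the two pullbacks of the bundle $\mathcal J_i$ from the proof of Lemma~\ref{lem:chi}. Let $\eta_i$ be the first Chern class of its pullback to $X\times Y$, so that $\pi_1^*h_i=\bar\eta_i+\pi_2^*h_i$. The binomial theorem and the projection formula give
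\begin{equation}\label{eq:expand}
\delta=\sum_{0\le\bs\le\bd}\ \prod_i\binom{d_i}{s_i}\cdot\deg_{\bs}(z_{\bs}),\qquad z_{\bs}:=\pi_{2*}\Bigl(\prod_i\eta_i^{d_i-s_i}\cap\alpha\Bigr)\in\CH_{|\bs|}(Y).
\end{equation}
Here, $\deg_{\bs}(z_{\bs})$ is computed after pushing forward to $X$.

Since $v_p(\delta)\le j$, there exists $\bs$ such that $v_p(\deg_{\bs}(z_{\bs}))\le j$. In particular, $z_{\bs}\ne0$, and so $|\bs|\le\dim Y$. By Theorem~\ref{thm:degree},
\[\sigma_p(s_i)\ge(p-1)(m_i-j)\quad\text{for all }i.\]
For $c\ge0$, the least nonnegative integer with digit sum at least $(p-1)c$ is $p^c-1$. Hence $s_i\ge\lceil p^{m_i-j}\rceil-1$ for all $i$. Summing over $i$ gives the claim.
\end{proof}

\begin{cor}\label{cor:fields}
Assume \eqref{eq:hyp}. Let $M/K(X)$ be a finitely generated purely transcendental extension, and $l/M$ a finite extension with $v_p([l:M])\le j$. Every intermediate field $K\subset l_0\subset l$ such that $X(l_0)\ne\varnothing$ satisfies
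\[\trdeg_Kl_0\ \ge\ \sum_{i=1}^r\bigl(\lceil p^{m_i-j}\rceil-1\bigr).\]
\end{cor}

\begin{proof}
Let $Y\subset X$ be the closure of the image of an $l_0$-point. Then $\dim Y\le\trdeg_Kl_0$, and $Y_M$ has a zero-cycle of degree $[l:M]$. By homotopy invariance and localization for Chow groups, the map $\CH_0(Y_{K(X)})\to\CH_0(Y_M)$ is surjective. Thus $Y_{K(X)}$ has a zero-cycle of the same degree, and Theorem~\ref{thm:product} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The lower bound is Theorem~\ref{thm:product}, with $r=1$.

For the upper bound, let $D$ be the division algebra underlying $X$. Let $K_p$ be the fixed field of a pro-$p$ Sylow subgroup of the absolute Galois group of $K$. Then $D_{K_p}$ is a division algebra, and a separable maximal subfield of it is a tower of extensions of degree $p$. Over the member of degree $p^j$ of this tower, the index of $D$ is $p^{m-j}$. Descending to a finite subextension of $K_p/K$, we obtain a finite extension $L/K$ such that
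\[v_p([L:K])=j,\qquad\ind(D_L)=p^{m-j}.\]
The variety $X_L$ contains a twisted linear subvariety of dimension $p^{m-j}-1$, which has a point over the splitting field $L(X)$. Its image $Y\subset X$ has the same dimension, and $Y_{K(X)}$ has a zero-cycle of degree $[L(X):K(X)]=[L:K]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}
\label{sect:proof2}

We start with an elementary observation on \eqref{eq:def}.

\begin{lemma}\label{lem:monotone}
Let $\xi$ be a $G$-torsor over a field $F$, and $F'/F$ an arbitrary field extension. Then $\ed_p^{(j)}(\xi_{F'})\le\ed_p^{(j)}(\xi)$.
\end{lemma}

\begin{proof}
Let $L/F$ be finite. The dimension $[L:F]$ of the $F'$-algebra $L\otimes_FF'$ is an integral combination of the degrees of its residue fields. Hence one of these fields, say $L'$, satisfies $v_p([L':F'])\le v_p([L:F])$. Since $L\subset L'$, we have $\ed(\xi_{L'})\le\ed(\xi_L)$.
\end{proof}

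Let $G$, $C=\mu_p^r$, and $m_1,\dots,m_r$ be as in Theorem~\ref{thm:main2}. A $G/C$-torsor $E$ over a field $K\supset k$ has an obstruction class
\[\partial E=([A_1],\dots,[A_r])\in\rH^2(K,C)=\operatorname{Br}(K)[p]^r.\]
By \cite[Theorem 4.4 and Remark 4.5]{KM08}, see also \cite[Theorem 6.1]{Mer13}, we may choose $K$ and $E$ with the following property: for every $\ba$, the index of $\bigotimes_iA_i^{\otimes a_i}$ is the greatest common divisor of the dimensions of the representations of $G$ on which $C$ acts through $\ba\bmod p$. We fix such a choice. Then \eqref{eq:hyp} holds. As before, $X$ is the product of the Severi--Brauer varieties of the $A_i$.

A \emph{lifting} of $E$ over a $K$-algebra $R$ is a $G$-torsor $\xi$ over $R$, together with an isomorphism $\xi/C\simeq E_R$. The liftings form a gerbe banded by $C$, with class $\partial E$; see \cite[Chapter IV]{Gir71}. Thus a lifting over $R$ exists if and only if $\partial E$ vanishes in $\rH^2(R,C)$. In this case, $\rH^1(R,C)$ acts simply transitively on the isomorphism classes of liftings. If $R$ is local, then $\rH^1(R,C)=(R^\times/R^{\times p})^r$.

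Since $K(X)$ splits each $A_i$, there is a lifting $x_0$ over $K(X)$. Let $t_1,\dots,t_r$ be variables, and consider the lifting
\begin{equation}\label{eq:x}
x:=(t_1,\dots,t_r)\cdot x_0\qquad\text{over}\quad F:=K(X)(t_1,\dots,t_r).
\end{equation}

\begin{prop}\label{prop:gerbe}
Let $M/K(X)$ be a finitely generated purely transcendental extension, $\hat F:=M((t_1))\cdots((t_r))$, and $L/\hat F$ a finite extension with $v_p([L:\hat F])\le j$. If the lifting $x_L$ descends to an intermediate field $K\subset L_0\subset L$, then
\[\trdeg_KL_0\ \ge\ \sum_{i=1}^r\lceil p^{m_i-j}\rceil-\max(j-m,0).\]
\end{prop}

\begin{proof}
The standard valuation on $\hat F$ has value group $\Z^r$ and residue field $M$, and it is henselian and defectless. Let $w$ be its extension to $L$, with valuation ring $\cO$, value group $\Gamma$, and residue field $l$. The group $\Gamma$ is free of rank $r$. Put
\[a:=v_p([\Gamma:\Z^r]),\qquad b:=v_p([l:M]),\]
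so that $a+b\le j$.

Replacing $L_0$ by its algebraic closure in $L$, we may assume that $w|_{L_0}$ is henselian. Let $\cO_0$, $\Gamma_0$, and $l_0$ be its valuation ring, value group, and residue field. As $w$ is trivial on $K$, Abhyankar's inequality gives
\begin{equation}\label{eq:abhyankar}
\trdeg_KL_0\ge\operatorname{rank}\Gamma_0+\trdeg_Kl_0.
\end{equation}
We bound the two terms separately.

Let $y$ be a lifting over $L_0$ such that $y_L\simeq x_L$. Its existence shows that $X(L_0)\ne\varnothing$. Since $X$ is proper, $X(l_0)\ne\varnothing$. By Corollary~\ref{cor:fields},
\begin{equation}\label{eq:residue}
\trdeg_Kl_0\ge\sum_{i=1}^r\bigl(\lceil p^{m_i-b}\rceil-1\bigr).
\end{equation}

The class $\partial E$ vanishes in $\rH^2(\cO_0,C)=\rH^2(l_0,C)$, so there is a lifting $y_0$ over $\cO_0$. Write $y\simeq(u_1,\dots,u_r)\cdot y_0$, with $u_i\in L_0^\times$. Both $x_0$ and $y_0$ are defined over $\cO$, hence $x_0\simeq(\epsilon_1,\dots,\epsilon_r)\cdot y_0$, with $\epsilon_i\in\cO^\times$. Comparing with \eqref{eq:x}, we obtain $u_i\equiv t_i\epsilon_i$ modulo $L^{\times p}$, and so
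\[w(t_i)\in\Gamma_0+p\Gamma,\qquad i=1,\dots,r.\]
The elements $w(t_i)$ generate $\Z^r$, whose image in $\Gamma/p\Gamma$ has codimension at most $a$. As $\Gamma_0$ is a subgroup of the lattice $\Gamma$, it follows that
\begin{equation}\label{eq:rank}
\operatorname{rank}\Gamma_0\ge r-a.
\end{equation}

Combining \eqref{eq:abhyankar}, \eqref{eq:residue}, and \eqref{eq:rank}, we get
\[\trdeg_KL_0\ge S(b)-a,\qquad\text{where }S(c):=\sum_{i=1}^r\lceil p^{m_i-c}\rceil.\]
The function $S$ is nonincreasing, and $S(c)\ge S(c+1)+1$ for $0\le c<m$. Therefore
\[S(b)-S(j)\ge\min(j,m)-b\ge\min(j,m)-j+a=a-\max(j-m,0),\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\tau$ be the generic fiber of $U\to B$, where $U$ is open in a representation of $G$. Let $\xi$ be the $G$-torsor over $F$ underlying the lifting \eqref{eq:x}. By Hilbert's theorem 90, the twist of $U$ by $\xi$ is open in an affine space over $F$. Its function field is thus of the form $F'=M(t_1,\dots,t_r)$, with $M$ finitely generated and purely transcendental over $K(X)$. This twist dominates $B$, and under the resulting inclusion $k(B)\subset F'$ we have $\tau_{F'}\simeq\xi_{F'}$. Put $\hat F:=M((t_1))\cdots((t_r))$. By Lemma~\ref{lem:monotone},
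\[\ed_p^{(j)}(\tau)\ge\ed_p^{(j)}(\xi_{\hat F}).\]

Let $L/\hat F$ be finite, with $v_p([L:\hat F])\le j$, and suppose that $\xi_L$ descends to a torsor $\xi_1$ over a field $k\subset L_1\subset L$. Over the compositum $KL_1\subset L$, consider the scheme of isomorphisms of $G/C$-torsors between $\xi_1/C$ and $E$. It has dimension $\dim G$, and $x_L$ determines an $L$-point of it. Let $L_0\subset L$ be the residue field of the image of this point. Then $x_L$ descends to $L_0$, and
\[\trdeg_KL_0\le\trdeg_kL_1+\dim G.\]
We conclude by Proposition~\ref{prop:gerbe}.
\end{proof}

\section{Finite \texorpdfstring{$p$}{p}-groups}
\label{sect:finite}

In this section, $k$ contains a primitive $p$th root of unity, $G$ is a nontrivial finite $p$-group, and $\tau$ is a generic $G$-torsor. We write $\zeta_q$ for a primitive $q$th root of unity.

\begin{prop}\label{prop:p-groups}
Let $V_1\oplus\dots\oplus V_r$ be a faithful representation of $G$ over $k$ of least dimension, with each $V_i$ irreducible. Then \eqref{eq:p-groups} holds.
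\end{prop}

\begin{proof}
We argue as in \cite[\S4]{KM08}. Let $C$ be the $p$-torsion subgroup of the center of $G$. It acts on each irreducible representation through a character. Every nontrivial normal subgroup of $G$ meets $C$ nontrivially. Hence a representation is faithful if and only if the characters of $C$ occurring in it generate the character group of $C$. By minimality, the characters $\chi_i$ of the $V_i$ form a basis of this group, and we use them to identify $C$ with $\mu_p^r$.

The group algebra of $G$ is split by the Galois $p$-extension $k(\zeta_{|G|})$, so the dimension of every irreducible representation is a power of $p$. Write $\dim V_i=p^{m_i}$. Let $W$ be irreducible, with character $\sum_l a_l\chi_l$ and $a_i=1$. Replacing $V_i$ by $W$ gives another faithful representation. Thus $\dim W\ge p^{m_i}$, and so $p^{m_i}$ divides $\dim W$. Now apply Theorem~\ref{thm:main2}.
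\end{proof}

For upper bounds, we use two standard facts. The essential dimension of a torsor under a finite group is at most the dimension of any faithful representation. If $H\subset G$ has index $p^j$, then $\tau$ reduces to $H$ over the fixed field of $H$, which has degree $p^j$.

\begin{prop}\label{prop:cyclic}
Let $G=\Z/p^n$ and $p^m:=[k(\zeta_{p^n}):k]$. If $p=2$, assume that $\sqrt{-1}\in k$ or that $m=n-1$. Then
\[\ed_p^{(j)}(\tau)=\lceil p^{m-j}\rceil,\qquad 0\le j<n,\]
and the minimum in \eqref{eq:def} is attained by the fixed field of the subgroup of index $p^j$.
\end{prop}

\begin{proof}
Under our assumptions, $[k(\zeta_{p^{n-j}}):k]=\lceil p^{m-j}\rceil$. The field $k(\zeta_{p^{n-j}})$ is a faithful representation of $\Z/p^{n-j}$, which gives the upper bound.

For $j\le m$, the lower bound is \eqref{eq:p-groups}, with $V_1=k(\zeta_{p^n})$. For $m<j<n$, we have to show that $\ed_p^{(j)}(\tau)\ne0$. Extend scalars to $\bar k$, using Lemma~\ref{lem:monotone}. Over a field containing $\bar k$, a torsor of essential dimension zero is trivial. But the generic torsor over $\bar k$ is a field extension of degree $p^n$, and it is not split by an extension whose degree has valuation less than $n$.
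\end{proof}

An extension of degree at most $d$ has degree of valuation at most $\lfloor\log_pd\rfloor$. Thus, for these cyclic groups, fixed fields of subgroups are optimal among all extensions of degree at most $d$, for every $d$. The case $m=n-1$ and $j=1$ is the one singled out in \cite[Question 10.1]{Shu26}.

The next example shows that \eqref{eq:p-groups} is attained for every number of summands.

\begin{prop}\label{prop:abelian}
Let $G=\prod_{i=1}^r\Z/q_i$, where the $q_i>1$ are powers of $p$, and put $p^{m_i}:=[k(\zeta_{q_i}):k]$. If $p=2$, assume that $\sqrt{-1}\in k$. Then
\[\ed_p^{(j)}(\tau)=\sum_{i=1}^r\lceil p^{m_i-j}\rceil,\qquad 0\le j\le\max_im_i.\]
\end{prop}

\begin{proof}
Let $C\simeq\mu_p^r$ be the product of the subgroups of order $p$ of the factors. If the $i$th of these subgroups acts on a representation $W$ through a nontrivial character, then all eigenvalues on $W$ of a generator of $\Z/q_i$ are primitive $q_i$th roots of unity. Hence $p^{m_i}$ divides $\dim W$, and Theorem~\ref{thm:main2} gives the lower bound.

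Let $q:=\max q_i$. The extension $k(\zeta_q)/k$ is cyclic; let $k'$ be its subextension of degree $p^j$. Then $\bigoplus_ik'(\zeta_{q_i})$ is a faithful representation of $G$ over $k'$, of dimension $\sum_i\lceil p^{m_i-j}\rceil$. Extending scalars from $k$ to $k'$ gives the upper bound.
\end{proof}

We end with two families over algebraically closed fields.

\begin{prop}\label{prop:nonabelian}
Let $k$ be algebraically closed, and $0\le j\le m$.
\begin{enumerate}
\item If $G=\Z/p^n\rtimes\Lambda$, where $\Lambda\subset(\Z/p^n)^\times$ is a subgroup of order $p^m$, then $\ed_p^{(j)}(\tau)=p^{m-j}$.
\item If $G$ is extraspecial of order $p^{2m+1}$, then $p^{m-j}\le\ed_p^{(j)}(\tau)\le p^{m-j}+j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The subgroup $C\subset\Z/p^n$ of order $p$ is central. If it acts on $W$ through a nontrivial character, then the characters of $\Z/p^n$ occurring in $W$ are faithful, and $\Lambda$ permutes them freely. Thus $p^m$ divides $\dim W$, and Theorem~\ref{thm:main2} gives the lower bound. If $\Lambda'\subset\Lambda$ has index $p^j$, then inducing a faithful character of $\Z/p^n$ to $\Z/p^n\rtimes\Lambda'$ gives a faithful representation of dimension $p^{m-j}$.

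(2) Let $C$ be the center. Every irreducible representation which is nontrivial on $C$ has dimension $p^m$, and the lower bound follows. Let $I\subset G/C$ be a subspace of dimension $j$ which is isotropic for the commutator pairing, and let $H\subset G$ be the preimage of $I^\perp$. Then $H$ has index $p^j$, and its center is the preimage of $I$. An irreducible representation of $H$ which is nontrivial on $C$ has dimension $p^{m-j}$. Add to it $j$ characters of $H/C$ whose restrictions generate the character group of $I$. The sum is faithful on the center of $H$, hence faithful.
\end{proof}

\section{Spin groups}
\label{sect:spin}

Let $k$ be a field of characteristic different from $2$, $G=\Spin_n$ the split spin group, with $n\ge3$, and $\nu:=\lfloor(n-1)/2\rfloor$.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Let $C=\mu_2$ be the kernel of $\Spin_n\to\SO_n$. Over $\bar k$, choose an orthonormal basis $e_1,\dots,e_n$, and consider the finite subgroup of $\Spin_n$ generated by $-1$ and the products $e_ae_b$. The quotient of its group algebra in which the central element $-1$ is identified with the scalar $-1$ is the even Clifford algebra. The simple modules of this algebra have dimension $2^\nu$. Thus $2^\nu$ divides the dimension of every representation of $G$ on which $C$ acts through its nontrivial character. For $j\le\nu$, Theorem~\ref{thm:main2} gives
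\[\ed_2^{(j)}(\tau)\ge2^{\nu-j}-\frac{n(n-1)}2.\]
For $j>\nu$, this inequality is trivial.

We turn to the upper bound. Assume first that $j\le\nu-1$, so that $n':=n-2j\ge3$. After at most $j$ quadratic extensions, we reach a field $L$ over which the quadratic form associated with $\tau$ has Witt index at least $j$. If $j\ge1$, then $\tau_L$ reduces to the parabolic subgroup stabilizing a totally isotropic subspace of dimension $j$, and hence to a Levi subgroup of it. This Levi subgroup is an extension of $\mathbb G_m$ by $\mathrm{SL}_j\times\Spin_{n'}$. By Hilbert's theorem 90, $\tau_L$ reduces to $\Spin_{n'}$. This conclusion is vacuous for $j=0$.

Let $V$ be the vector representation of $\Spin_{n'}$, and $S$ a spin or half-spin representation, of dimension $2^{\nu-j}$. The group $\SO_{n'}$ acts generically freely on $V^{\oplus(n'-1)}$, and the kernel of $\Spin_{n'}\to\SO_{n'}$ acts freely on $S\setminus\{0\}$. Thus $S\oplus V^{\oplus(n'-1)}$ is generically free, and
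\[\ed(\tau_L)\le2^{\nu-j}+n'(n'-1)-\dim\Spin_{n'}=2^{\nu-j}+\frac{n'(n'-1)}2.\]

Finally, when $j=\nu-1$, the group $\Spin_{n'}$ is $\mathrm{SL}_2$ or $\mathrm{SL}_2\times\mathrm{SL}_2$, and $\tau_L$ is trivial. Hence $\ed_2^{(j)}(\tau)=0$ for all $j\ge\nu-1$, which covers the remaining cases.
\end{proof}

\begin{rmk}\label{rmk:totaro}
Corollary~\ref{cor:fields} also governs the range of $j$ in which the torsor becomes trivial. Let $q$ be a quadratic form of dimension $2\nu+1$ over $K$ whose even Clifford algebra is a division algebra, and let $X$ be the Severi--Brauer variety of this algebra. Suppose that $q$ splits over a finite extension $l/K(X)$, with $v_2([l:K(X)])=j$. An $l$-point of the maximal orthogonal Grassmannian of $q$ gives a splitting field $l_0\subset l$, of transcendence degree at most $\nu(\nu+1)/2$ over $K$. Hence $2^{\nu-j}-1\le\nu(\nu+1)/2$, that is,
\[j\ \ge\ \nu-\Bigl\lfloor\log_2\Bigl(\frac{\nu(\nu+1)}2+1\Bigr)\Bigr\rfloor.\]
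This is the lower bound in Totaro's computation of the torsion index of $\Spin_{2\nu+1}$ \cite{Tot05}. Thus Totaro's bound and the exponential bound of \cite{BRV10} are the two extreme cases of one inequality.
\end{rmk}

\begin{rmk}\label{rmk:invariant}
Theorem~\ref{thm:degree} has consequences over algebraically closed fields as well. Let $S$ be a spin or half-spin representation of $\Spin_n$, and $Z\subset\P(S)$ an invariant closed subvariety of pure dimension $s$. Twisting by the torsor $E$ of Section~\ref{sect:proof2} gives a subvariety of a Severi--Brauer variety of index $2^\nu$. Therefore $2^{\nu-\sigma_2(s)}$ divides $\deg Z$. For the spinor varieties of dimensions $10$ and $15$, of degrees $12$ and $286$, this gives the exact powers $4$ and $2$.
\end{rmk}

\end{document}
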